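\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lmax}{\mathcal{L}_{\max}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\agl}{AGL}
\DeclareMathOperator{\gf}{GF}

\begin{document}

\title{The Labeling Problem of Permutation Group Codes and the Distinguishing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The labeling problem asks for the largest minimal distance $\lmax(\cC)$, under the infinity metric, of a conjugate of a permutation code $\cC\subseteq S_n$. We solve it asymptotically for every group code with $\ln|\cC|=o(n/\ln n)$. The answer is $n/(\Delta-1)$, where $\Delta$ is the distinguishing number of the group.

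For $\ln|\cC|\leq n/\ln^2 n$ we show that $(\Delta-1)\lmax(\cC)=n-O(\sqrt{n\ln|\cC|})$, and this error term is optimal up to a factor $O(\sqrt{\ln n})$. The probabilistic bound of Tamo and Schwartz applies only when $\Delta=2$, and guarantees such an error when every non-identity codeword moves a constant fraction of the points. We need neither assumption.

We also find the exact optimal distance of every dihedral group, and show that it is $q-\Theta(\sqrt q)$ for the affine group of a field of square order $q$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{R}{ank} modulation \cite{JMSB} stores data in flash memory through the relative order of the charge levels of $n$ cells. A small disturbance of all the levels changes each rank by a bounded amount. Such errors are corrected by sets of permutations that are far apart in the $\ell_\infty$-metric \cite{TS10,KLTT}. Subgroups of $S_n$ are natural candidates, since a few generators describe the whole code.

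Renaming the points preserves the structure of a group, but not its minimal distance. Tamo and Schwartz \cite{TS12} therefore introduced $\lmax(\cC)$, the best minimal distance that renaming can achieve, and computed it for transitive cyclic groups. Their main result is a probabilistic lower bound in terms of the numbers of cycles of the codewords. For a group code whose non-identity elements all move at least $\delta>4\ln|\cC|$ points, it gives
\begin{equation}\label{eq:old}
\lmax(\cC)\geq n-O\Bigl(n\sqrt{\ln|\cC|/\delta}\Bigr).
\end{equation}
They deduced the bound $n-O(\sqrt{n\ln n})$ for dihedral groups and for affine groups of prime degree, and asked how $\lmax(\cC)$ depends on the properties of the group. Later work on relabeling \cite{KS,WZ} concerns the covering radius, and we know of no improvement to \eqref{eq:old}.

We show that a single invariant governs the answer. The \emph{distinguishing number} $\Delta$ of $\cC$ \cite{AC} is the least number of colors in a coloring of the points that only the identity preserves. We prove, for every non-trivial group code, that
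\[
n-O\Bigl(\sqrt{n\ln|\cC|}+\ln|\cC|\,\ln n\Bigr)\leq(\Delta-1)\lmax(\cC)\leq n-1 .
\]
When $\ln|\cC|\leq n/\ln^2n$, this removes both the hypothesis on $\delta$ and the factor $\sqrt{n/\delta}$ from \eqref{eq:old}. It also covers groups with $\Delta>2$, to which the method of \cite{TS12} cannot apply. Unlike the bound of \cite{TS12}, it is false for codes that are not groups.

Several earlier ideas are close to ours. The two-color case of our separating colorings is the neighboring-sets method of \cite{TS12}. Random colorings were used to bound $\Delta$ in \cite{RS}, and $\Delta$ was determined up to a constant factor for transitive groups in \cite{DHM}. Elements of small support were counted in \cite{KPS}, and sets that meet all their images were studied in \cite{BLPR}. Our counting lemma is a group analogue of the fact that a linear code has few light words once a few coordinates are removed \cite{KhPS}, and its weights are chosen as in the minimum-norm method for polymatroids \cite{Fuj}. Our greedy step is a one-sided form of the halving argument for witness sets \cite{KLRS}.

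Section~\ref{sec:defs} fixes the notation. Section~\ref{sec:main} proves the main result and examines its tightness. Section~\ref{sec:families} treats dihedral and affine groups, and Section~\ref{sec:summary} lists what remains open.

\section{Definitions and Notations}
\label{sec:defs}

We write $[a,b]$ for the set of integers from $a$ to $b$, and $[n]=[1,n]$. Permutations are composed from right to left, $\iota$ is the identity, and $\supp(g)$ is the set of points moved by $g$. For a real function $\mu$ and a set $S$ we put $\mu(S)=\sum_{x\in S}\mu(x)$.

The distance between $f,g\in S_n$ is $\max_x|f(x)-g(x)|$. A \emph{labeling} is a permutation $l\in S_n$, and $\lmax(\cC)$ is the largest minimal distance of a code $l\cC l^{-1}$. A \emph{group code} is a subgroup of $S_n$, which we always assume to be non-trivial. The metric is right invariant, so for a group code
\[
\lmax(\cC)=\max_{l\in S_n}\ \min_{g\in\cC\setminus\{\iota\}}\ \max_{x\in[n]}\ |l(g(x))-l(x)| .
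\]

A set $W$ is \emph{invariant} if it is a union of orbits of $\cC$. We denote by $\cC[W]$ the subgroup of elements whose support lies in $W$.

\begin{definition}
Let $Z\subseteq[n]$. A coloring $\psi:Z\to[c]$ is \emph{separating} for $\cC$ if for every $g\in\cC\setminus\{\iota\}$ there is $x\in Z$ with $g(x)\in Z$ and $\psi(g(x))\neq\psi(x)$. The \emph{distinguishing number} $\Delta=\Delta(\cC)$ is the least $c$ for which there is a separating coloring $[n]\to[c]$.
\end{definition}

Every extension of a separating coloring is separating, and $\Delta\geq2$. Throughout we use the abbreviations
\[
h=\ln|\cC|,\qquad \lambda=3+\log_2\log_2|\cC| .
\]

\section{The Optimal Distance of a Group Code}
\label{sec:main}

\subsection{Labelings and Colorings}

We first reduce the labeling problem to finding a separating coloring of few points.

\begin{lemma}\label{lem:color}
Every group code satisfies $\lmax(\cC)\leq(n-1)/(\Delta-1)$. If $\psi:Z\to[c]$ is separating, then $\lmax(\cC)>(n-|Z|)/(c-1)$.
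\end{lemma}

\begin{IEEEproof}
Let $l$ attain $d=\lmax(\cC)$, and give $x$ the color $\lceil l(x)/d\rceil$. Labels of points of the same color differ by less than $d$, so this coloring is separating. Hence $\Delta\leq\lceil n/d\rceil$, that is, $(\Delta-1)d\leq n-1$.

For the second claim, list the color classes of $\psi$ one after another. Insert $s=\lfloor(n-|Z|)/(c-1)\rfloor$ uncolored points between consecutive classes, and put any remaining points last. Label each point by its position in the list. Points of different colors receive labels at least $s+1$ apart.
\end{IEEEproof}

\subsection{Counting Codewords of Small Support}

A random construction is most likely to miss codewords of small support. The next lemma shows that, after a small invariant set is put aside, such codewords are few in a weighted sense.

\begin{lemma}\label{lem:weights}
Let $\epsilon>0$. There is an invariant set $Y$ with $|Y|\leq h/\epsilon$ for which the following holds. Let $X=[n]\setminus Y$, and let $\cK$ be the permutation group induced by $\cC$ on $X$. Then there is a function $\mu:X\to[0,\epsilon]$, constant on orbits, such that $\mu(X)\leq h$ and
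\begin{equation}\label{eq:kraft}
\sum_{g\in\cK\setminus\{\iota\}}e^{-\lambda\mu(\supp(g))}\leq\frac13 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Choose an invariant set $Y$ that maximizes $\ln|\cC[Y]|-\epsilon|Y|$. Comparison with the empty set gives $|Y|\leq h/\epsilon$. For invariant $W\subseteq X$ we have $\cK[W]\cong\cC[Y\cup W]/\cC[Y]$, so comparison with $Y\cup W$ gives
\begin{equation}\label{eq:sparse}
\ln|\cK[W]|\leq\epsilon|W| .
\end{equation}

Let $\cP$ be the set of non-negative functions $\mu$ on $X$ that satisfy \eqref{eq:kraft} and $\mu(X)=\ln|\cK|$. This set is compact and convex. It is preserved by the action of $\cK$, because $f(\supp(g))=\supp(fgf^{-1})$.

We show that every ordering $\sigma=(x_1,x_2,\dots)$ of $X$ yields a point of $\cP$. Let $\cK_i$ be the pointwise stabilizer of $x_1,\dots,x_i$, with $\cK_0=\cK$. Put $m_i=|\cK_{i-1}:\cK_i|$ and $\mu_\sigma(x_i)=\ln m_i$. Then $\mu_\sigma(X)=\ln|\cK|$.

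Specify $g\in\cK$ by choosing $g(x_1),g(x_2),\dots$ in turn. Whatever the earlier choices, there are exactly $m_i$ options for $g(x_i)$. Give the option $x_i$, if it is present, weight $1$, and give every other option weight $m_i^{-\lambda}$. The product of the weights chosen by $g$ is $e^{-\lambda\mu_\sigma(\supp(g))}$. The total weight of the options at step $i$ is at most $1$ if $m_i=1$. Otherwise it is at most
\[
1+m_i^{1-\lambda}\leq1+2^{1-\lambda}=1+\frac{1}{4\log_2|\cC|},
\]
and there are at most $\log_2|\cC|$ such steps. Therefore
\[
\sum_{g\in\cK}e^{-\lambda\mu_\sigma(\supp(g))}\leq e^{1/4}<\frac43 .
\]
The identity contributes $1$ to this sum, so $\mu_\sigma\in\cP$.

Now let $\mu\in\cP$ minimize the differentiable convex function $\sum_x\max\{\mu(x)-\epsilon,0\}^2$. By averaging over $\cK$ we may take $\mu$ to be constant on orbits. Put $w=\max\{\mu-\epsilon,0\}$, and let $\sigma$ order $X$ by non-decreasing values of $w$. For $t\geq0$, the set $W_t=\{x:w(x)>t\}$ is invariant and is a final segment of $\sigma$. By telescoping and \eqref{eq:sparse},
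\[
\mu_\sigma(W_t)=\ln|\cK[W_t]|\leq\epsilon|W_t| .
\]
At the minimizer $\mu$, the derivative in the direction $\mu_\sigma-\mu$ is non-negative. Thus
\[
\sum_xw(x)\mu(x)\leq\sum_xw(x)\mu_\sigma(x)=\int_0^\infty\mu_\sigma(W_t)\,dt\leq\epsilon\sum_xw(x).
\]
Since $w(\mu-\epsilon)=w^2$, this forces $w=0$. Hence $\mu\leq\epsilon$.
\end{IEEEproof}

\subsection{Constructing the Separating Coloring}

Apply Lemma~\ref{lem:weights} with $\epsilon=1/(160\lambda)$, and keep its notation. We shall color two subsets $A,B$ of $X$. Choosing both at random would multiply the failure probability exponent needed in \eqref{eq:kraft} into the main term, at a cost of $\sqrt\lambda$. We therefore choose only $B$ at random and build $A$ greedily.

Fix $0<\rho\leq\frac12$ and define
\[
r(x)=\max\{\rho,\ 80\lambda\mu(x)\},\qquad x\in X .
\]
The function $r$ is constant on orbits and is at most $\frac12$. For $B\subseteq X$ and $f,g\in\cK$, let
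\[
N(f,g)=\bigl|\{y\in\supp(f)\cap\supp(g):\ y\notin B,\ f(y)\in B\}\bigr| .
\]

\begin{lemma}\label{lem:random}
There is a set $B\subseteq X$ with $|B|\leq\frac54\rho n+100\lambda h$ such that, for all $f,g\in\cK$,
\begin{equation}\label{eq:robust}
N(f,g)\geq\frac{r(\supp(f)\cap\supp(g))}{10}-\frac{r(\supp(f))+r(\supp(g))}{80}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Place each $x\in X$ in $B$ independently with probability $r(x)$. Inequality \eqref{eq:robust} is trivial if $f$ or $g$ is the identity. Fix $f,g\neq\iota$ and put $S=\supp(f)\cap\supp(g)$.

Each of the pairs $\{y,f(y)\}$, $y\in S$, meets at most two of the others. So $S$ splits into three classes, in each of which the pairs are disjoint. One class $S'$ has $r(S')\geq r(S)/3$. For $y\in S'$, the events $\{y\notin B,\ f(y)\in B\}$ are independent and have probabilities $r(y)(1-r(y))\geq r(y)/2$. Hence
\[
\E\,e^{-N(f,g)}\leq\exp\Bigl(-(1-e^{-1})\frac{r(S)}{6}\Bigr)\leq e^{-r(S)/10}.
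\]
By Markov's inequality and $r\geq80\lambda\mu$, the probability that \eqref{eq:robust} fails for this pair is at most
\[
e^{-\lambda\mu(\supp(f))}\,e^{-\lambda\mu(\supp(g))}.
\]
By \eqref{eq:kraft}, these probabilities sum to at most $\frac19$.

Finally, $\E|B|\leq\rho n+80\lambda h$, so $|B|$ exceeds the stated bound with probability at most $\frac45$. Since $\frac19+\frac45<1$, a suitable $B$ exists.
\end{IEEEproof}

\begin{lemma}\label{lem:greedy}
If $B$ satisfies \eqref{eq:robust}, there is a set $A\subseteq X\setminus B$ with $|A|\leq40h/\rho$ such that $g(A)\cap B\neq\emptyset$ for every $g\in\cK\setminus\{\iota\}$.
\end{lemma}

\begin{IEEEproof}
Let $\cF$ be any subset of $\cK$ with $|\cF|\geq2$, and let $p(x)$ be the fraction of the elements $u\in\cF$ with $u(x)\in B$. We claim that
\begin{equation}\label{eq:split}
\rho/40\leq p(x)<1\quad\text{for some }x\in X .
\end{equation}
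Draw $u_1,u_2,u_3$ independently and uniformly from $\cF$, and put $v(x)=P(u_1(x)\neq u_2(x))$. Since $|\cF|\geq2$, we have $v(X)>0$. Apply \eqref{eq:robust} to $f=u_1u_2^{-1}$ and $g=u_3u_2^{-1}$. Write $y=u_2(x)$, and note that $r(y)=r(x)$.

The number $N(f,g)$ counts the points $x$ with $u_1(x)\in B$, $u_2(x)\notin B$ and $u_3(x)\neq u_2(x)$. No $x$ with $p(x)=1$ is counted, and $u_1$ is independent of $(u_2,u_3)$. Thus
\[
\E\,N(f,g)\leq\sum_{x:\,p(x)<1}p(x)v(x).
\]
On the right of \eqref{eq:robust}, both $r(\supp(f))$ and $r(\supp(g))$ have expectation $\sum_xr(x)v(x)$. The point $u_2(x)$ lies in both supports exactly when it differs from both $u_1(x)$ and $u_3(x)$. If $u_1(x)\neq u_2(x)$, then at least one of these two values occurs only once among $u_1(x),u_2(x),u_3(x)$. By symmetry, $u_2(x)$ lies in both supports with probability at least $v(x)/2$. Taking expectations in \eqref{eq:robust} gives
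\[
\sum_{x:\,p(x)<1}p(x)v(x)\geq\Bigl(\frac1{20}-\frac2{80}\Bigr)\sum_xr(x)v(x)\geq\frac{\rho}{40}\,v(X),
\]
which proves \eqref{eq:split}.

Now start with $A_0=\emptyset$, and let $\cF=\{u\in\cK:u(A_0)\cap B=\emptyset\}$ at all times. While $|\cF|\geq2$, add to $A_0$ a point given by \eqref{eq:split}. Each step leaves $\cF$ non-empty and multiplies its size by at most $1-\rho/40$. After at most $40h/\rho$ steps, $\cF$ consists of a single element $u$.

Put $A=u(A_0)$, which is disjoint from $B$. If $g\neq\iota$ then $gu\notin\cF$, so $g(A)$ meets $B$.
\end{IEEEproof}

We can now prove our main result.

\begin{theorem}\label{th:main}
Let $\cC\subseteq S_n$ be a group code with distinguishing number $\Delta$. Put $h=\ln|\cC|$, $\lambda=3+\log_2\log_2|\cC|$, and
\[
R=15\sqrt{nh}+260\lambda h .
\]
Then
\[
\frac{n-R}{\Delta-1}<\lmax(\cC)\leq\frac{n-1}{\Delta-1}.
\]
\end{theorem}

\begin{IEEEproof}
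The upper bound is in Lemma~\ref{lem:color}. For the lower bound we may assume $R<n$. Then $780h<n$, so $\rho=\sqrt{32h/n}$ is less than $\frac12$. Take $Y$, $B$ and $A$ from Lemmas~\ref{lem:weights}, \ref{lem:random} and \ref{lem:greedy}. The set $Z=Y\cup A\cup B$ satisfies
\[
|Z|\leq160\lambda h+\frac{40h}{\rho}+\frac54\rho n+100\lambda h\leq R .
\]
Let $\chi:[n]\to[\Delta]$ be separating. Define $\psi$ to equal $\chi$ on $Y$, to equal $1$ on $A$, and to equal $2$ on $B$.

Let $g\in\cC\setminus\{\iota\}$. If $g$ moves a point of $X$, then it maps some point of $A$ into $B$. Otherwise $\supp(g)\subseteq Y$. In that case choose $x$ with $\chi(g(x))\neq\chi(x)$; both $x$ and $g(x)$ lie in $\supp(g)$, and hence in $Y$. So $\psi$ is separating, and Lemma~\ref{lem:color} completes the proof.
\end{IEEEproof}

Since $\lambda=O(\ln n)$, we obtain the following.

\begin{corollary}\label{cor:asymptotic}
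For group codes with $\ln|\cC|=o(n/\ln n)$,
\[
\lmax(\cC)=(1-o(1))\frac{n}{\Delta-1}.
\]
If $\ln|\cC|\leq n/\ln^2n$, then $(\Delta-1)\lmax(\cC)=n-O(\sqrt{n\ln|\cC|})$, with an absolute implied constant.
\end{corollary}

For transitive groups, a bound on the size is all that is needed.

\begin{corollary}
Every transitive group code satisfies $\lmax(\cC)>n-R$. In particular, every primitive group that does not contain the alternating group $A_n$ satisfies
\[
\lmax(\cC)\geq n-O\bigl(\sqrt{n\ln|\cC|}\bigr)\geq n-O\bigl(n^{3/4}\sqrt{\ln n}\bigr).
\]
\end{corollary}

\begin{IEEEproof}
Assume $R<n$. In the proof of Theorem~\ref{th:main}, the set $Y$ is invariant and has fewer than $n$ points, so it is empty. Then $\psi$ uses two colors, and $\Delta=2$. A primitive group not containing $A_n$ has order less than $50n^{\sqrt n}$ by \cite[Corollary 1.1(ii)]{Mar}, so Corollary~\ref{cor:asymptotic} applies for large $n$.
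\end{IEEEproof}

\subsection{Tightness}

The next theorem shows that the term $\sqrt{nh}$ cannot be reduced by more than a factor $O(\sqrt{\ln n})$.

\begin{theorem}\label{th:tight}
Let $n=mt$ with $m\geq2$, and let $\cC$ be generated by $t$ disjoint $m$-cycles. Then $\Delta=2$ and
\[
\lmax(\cC)\leq n-\frac12\sqrt{nt}=n-\frac12\sqrt{\frac{n\ln|\cC|}{\ln m}} .
\]
\end{theorem}

\begin{IEEEproof}
Marking one point in each cycle shows that $\Delta=2$. Fix a labeling of distance $n-k$, and call a point \emph{extreme} if its label lies in $[1,k]\cup[n-k+1,n]$. Suppose a cycle contains $z$ extreme points. Each of its $m-1$ non-trivial powers maps one of them to another, and an ordered pair serves only one power. So $z(z-1)\geq m-1$, which gives $z\geq\sqrt m$. Summing over the cycles gives $2k\geq t\sqrt m$.
\end{IEEEproof}

For fixed $m$ these groups have $\ln|\cC|=n(\ln m)/m$, and their distance is at most $(1-1/(2\sqrt m))n$. Thus the asymptotic formula of Corollary~\ref{cor:asymptotic} does not extend to $\ln|\cC|\leq\gamma n$ for any constant $\gamma>0$.

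\begin{example}
Theorem~\ref{th:main} improves on the full cycle-counting bound of \cite{TS12} even for transitive groups. That bound loses about $2pn$ or more, where $0<p<\frac12$ must satisfy
\[
\sum_{f\in\cC\setminus\{\iota\}}e^{-(n-c(f))p^2/(1-p)}<1
\]
and $c(f)$ is the number of cycles of $f$. Let $\cC$ be the wreath product of cyclic groups of orders $m=\lceil\ln^3t\rceil$ and $t$, acting on $n=mt$ points. It contains $t$ disjoint $m$-cycles, which force $p^2>(\ln t)/(2m)$. The loss is therefore $\Omega(\sqrt{nt\ln t})$. Theorem~\ref{th:main} loses only $O(\sqrt{nt\ln\ln t})$, and by Theorem~\ref{th:tight} the true loss is at least $\frac12\sqrt{nt}$.
\end{example}

\begin{example}
The group structure is essential. For even $n$, consider the code consisting of $\iota$ and the transpositions $(2i-1,2i)$. It has only $n/2+1$ words, and no quotient of two distinct words preserves the coloring by parity. Yet in any labeling, the transposition that moves the point labeled $n/2$ is within distance $n/2$ of $\iota$.
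\end{example}

\section{Dihedral and Affine Groups}
\label{sec:families}

\subsection{Optimal Labeling for Dihedral Groups}

The dihedral group $D_n$ consists of the rotations $x\mapsto x+c$ and the reflections $x\mapsto c-x$ of $\Z_n$. In \cite{TS12} the quantity $n-\lmax(D_n)$ was placed between roughly $\sqrt n$ and $O(\sqrt{n\ln n})$. We determine it exactly.

\begin{theorem}
For all $n\geq3$,
\[
\lmax(D_n)=n-\left\lceil\frac{\sqrt{8n+1}-1}{2}\right\rceil .
\]
\end{theorem}

\begin{IEEEproof}
The ceiling is the least $k$ for which $M=k(k+1)/2$ is at least $n$. For the upper bound we count reflections, as was done for small affine groups in \cite{TS12}. In a labeling of distance $d$, each of the $n$ reflections swaps two points whose labels differ by at least $d$. There are $(n-d)(n-d+1)/2$ such pairs, and each is swapped by exactly one reflection. Hence $n-d\geq k$.

For the lower bound it suffices to find $a_1,\dots,a_k,b_1,\dots,b_k\in\Z_n$ such that:
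\begin{enumerate}
\item $a_i\neq b_j$ for all $i$ and $j$;
\item the sums $a_i+b_j$ with $i+j\leq k+1$ cover $\Z_n$;
\item the differences $\pm(b_j-a_i)$ with $i+j\leq k+1$ cover $\Z_n\setminus\{0\}$.
\end{enumerate}
Indeed, label the distinct $a_i$ by $1,2,\dots$ and the distinct $b_j$ by $n,n-1,\dots$, in order of first appearance. Then $l(b_j)-l(a_i)\geq n+1-i-j\geq n-k$ whenever $i+j\leq k+1$. The second condition handles the reflections, and the third handles the rotations.

Suppose $n\geq7$ and $n\neq10$, so that $k\geq4$. We reduce the following integers modulo $n$:
\begin{gather*}
a_i=1-i\quad(1\leq i\leq k-1),\qquad a_k=2,\\
b_1=-k,\qquad b_2=1,\qquad b_j=b_{j-1}+k+1-j\quad(3\leq j\leq k-1),\qquad b_k=1-k .
\end{gather*}
Note that $b_{k-1}=M+1-2k$.

As integers, no $a_i$ equals any $b_j$, since $b_3=k-1\geq3$. Moreover, $b_j-a_i\leq M-k-1<n$ and $a_i-b_j\leq k+2<n$. This proves the first condition.

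The sums $a_i+b_1$ with $i<k$ fill $[2-2k,-k]$. Next come $a_1+b_k=1-k$ and $a_k+b_1=2-k$. For $2\leq j\leq k-1$, the sums involving $b_j$ fill $[b_j-k+j,\,b_j]$, and these intervals tile $[3-k,\,b_{k-1}]$. In total we obtain $M\geq n$ consecutive integers, which proves the second condition.

For $2\leq j\leq k-1$, the differences $b_j-a_i$ fill $[b_j,\,b_j+k-j]$. Together they cover $[1,\,M+2-2k]$. If $k\geq5$, then $M+2-2k\geq(M-1)/2$, because this is equivalent to $(k-2)(k-5)\geq0$. If $k=4$, then $M+2-2k=4$ and $n\leq9$. In both cases $[1,\lfloor n/2\rfloor]$ is covered, which proves the third condition.

For $n=10$ take $a=(0,1,2,7)$ and $b=(5,9,3,8)$. For $n=6$ take $a=(1,0,3)$ and $b=(4,2,5)$. For $n=5$ the labeling $0,1,2,3,4\mapsto1,2,3,4,5$ has distance $2=n-k$. For $n=3,4$ we have $n-k=1$, and there is nothing to prove.
\end{IEEEproof}

\subsection{Affine Groups of Square Degree}

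Let $\agl(q)$ be the group of maps $x\mapsto ax+b$, $a\neq0$, of $\gf(q)$. The general bounds give $q-O(\sqrt{q\ln q})$. A subfield of index two allows us to remove the logarithm.

\begin{theorem}
If $q=s^2$ for a prime power $s$, then $\lmax(\agl(q))=q-\Theta(\sqrt q)$.
\end{theorem}

\begin{IEEEproof}
In a labeling of distance $q-k$, there are $k(k+1)$ ordered pairs of labels at least $q-k$ apart. Each of the $q-1$ non-trivial translations needs its own such pair, so $k=\Omega(\sqrt q)$.

For the other direction let $s$ be large, and view $\gf(q)$ as an affine plane over $\gf(s)$. The group maps lines to lines. Let $A$ be the union of three lines that form a triangle. Let $B_0$ be the union of four other lines, no two parallel and no three concurrent. Put $I=A\cap B_0$ and $B=B_0\setminus I$, so that $|I|\leq12$.

Every line meets $B_0$ in at least two points. If $g(A)\cap B=\emptyset$, then $g$ maps each side of the triangle to a line through two points of $I$. The images of the sides determine $g$, so there are at most $\binom{12}{2}^3$ such elements.

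Color $A$ with $1$ and $B$ with $2$. Each exceptional $g\neq\iota$ moves at least $q-1$ points, so we can find uncolored points $x\neq g(x)$ and color them $1$ and $2$. Doing this for each exception in turn gives a separating coloring of at most $7s+O(1)$ points. Lemma~\ref{lem:color} completes the proof.
\end{IEEEproof}

\section{Summary}
\label{sec:summary}

We have shown that the optimal distance of a group code after relabeling is asymptotic to $n/(\Delta-1)$ whenever $\ln|\cC|=o(n/\ln n)$, with no assumption on the orbits of the group or on the supports of its elements. We have also solved the labeling problem exactly for dihedral groups.

Two gaps remain. First, we expect that $(\Delta-1)\lmax(\cC)=n-O(\sqrt{n\ln|\cC|})$ holds for groups of every size, but we have proved this only for $\ln|\cC|\leq n/\ln^2n$. Removing the term $\lambda h$ from Theorem~\ref{th:main} would extend the asymptotic formula to $\ln|\cC|=o(n)$, which is best possible by Theorem~\ref{th:tight}.

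Second, Theorems~\ref{th:main} and \ref{th:tight} differ by a factor of up to $\sqrt{\ln n}$ in the error term. The basic open case is $\agl(p)$ for prime $p$. There our results do not improve the order of the bounds in \cite{TS12}, and $p-\lmax(\agl(p))$ is known only to lie between $\Omega(\sqrt p)$ and $O(\sqrt{p\ln p})$.

\end{document}
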